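# Étale representation stability by adding one point at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the three main theorems of Farb and Wolfson on configuration spaces: étale representation stability with explicit ranges, the bound on unstable cohomology, and the convergence of arithmetic statistics. The proof is an induction on the Gysin sequence for adding one point, started by the squarefree sieve. It works directly over any field and gives polynomial bounds in place of subexponential ones.

## 1. Introduction

Let $K$ be a field with absolute Galois group $\Gamma$, let $\ell$ be a prime invertible in $K$, and put $k=\mathbb Q_\ell$. Let $X$ be a smooth, geometrically connected, quasi-projective $K$-variety of dimension $d\ge1$. For a finite set $S$, let $F_S\subset X^S$ be the variety of injections $S\to X$, and put
$$H^i_S=H^i_{\text{ét}}(F_{S,\overline K},k).$$
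Forgetting points makes $H^i$ an *FI-module*, that is, a functor from finite sets and injections to vector spaces. Its structure maps commute with $\Gamma$. A subscript $n$ stands for $[n]=\{1,\dots,n\}$.

For a partition $\lambda$, let $V(\lambda)_n$ be the irreducible $\mathfrak S_n$-representation of shape $(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. It is taken to be zero if $n<|\lambda|+\lambda_1$. A *character polynomial* is an element of $\mathbb Q[x_1,x_2,\dots]$, where $x_j$ counts $j$-cycles and has degree $j$. We use the following functions of $i$.

| | $w$ | $s$ | $D$ |
|---|---|---|---|
| $d\ge2$ | $i$ | $i$ | $2i$ |
| $d=1$ | $2i$ | $i+1$ | $4i$ |

**Theorem A.** *The FI-module $H^i$ is finitely generated. Moreover:*

1. *For every $n$, the natural map*
$$\operatorname*{colim}_{S\subset[n],\ |S|\le D}H^i_S\longrightarrow H^i_n$$
*is an isomorphism of $\Gamma$-representations, unless $X_{\overline K}\cong\mathbb P^1$ and $i=1$. In that case the assertion is false. For every curve, including $\mathbb P^1$, it holds with $3i+2$ in place of $D$.*
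2. *The $\Gamma$-representation $W^i_\lambda(n)=H^i_n\otimes_{\mathfrak S_n}V(\lambda)_n$ is independent of $n$ for $n\ge|\lambda|+s$. The $\Gamma$-representation $H^i((F_n/\mathfrak S_n)_{\overline K},k)$ is independent of $n$ for $n\ge D$.*
3. *For $n\ge D$, the character of $H^i_n$ is given by a single character polynomial of degree at most $w$.*

The character polynomials $P_\lambda$ of the $V(\lambda)_n$ form a basis of all character polynomials, as recalled below. So the stable values in (2) extend uniquely to virtual $\Gamma$-representations $H^i_P$ that are $\mathbb Q$-linear in $P$.

**Theorem B.** *Let $X$ be as above. Alternatively, let $X$ be a connected orientable smooth manifold of dimension at least $2$ with finite-dimensional rational cohomology, and use singular cohomology with $k=\mathbb Q$. Put $b=\dim H^*(X)$. For each character polynomial $P$ of degree at most $a$, there is a constant $C$ such that*
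$$|\langle P,H^i_n\rangle|\le C(i+1)^{a+2b}\qquad\text{for all } i,n.$$

**Theorem C.** *Let $K=\mathbb F_q$, and fix an embedding $\overline{\mathbb Q}_\ell\to\mathbb C$. For $y\in(F_n/\mathfrak S_n)(\mathbb F_q)$, let $P(y)$ be the value of $P$ on the Frobenius permutation of the points of $y$. Then*
$$q^{-nd}\sum_yP(y)=\sum_{i\ge0}(-1)^i\operatorname{Tr}\big(\mathrm{Frob}_q\mid (H^i_P)^*\big)+O\big(n^{a+2b}q^{-n/2}\big),$$
*and the series converges absolutely.*

These statements cover Theorems A, B, C and Corollary A′ of [FW], where the variety is a fibre of a normally compactifiable smooth scheme over $\mathbb Z[1/N]$. Two corrections to the statements there are forced.

- The exception in A(1) is not made in [FW]. The example, which we verify in §5, was observed for the sphere by Bahran [Bah, Example 4.12].
- Connectedness and dimension at least $2$ are tacit in their Theorem B. The bound fails in degree $0$ for two disjoint discs with $P=1$, and for $\mathbb R$ with $P=x_1$.

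### Previous proofs

Farb and Wolfson deduce Theorem A from the topological theorem of Church [Ch] and Church–Ellenberg–Farb [CEF]. That theorem rests on Totaro's description [To] of the Leray spectral sequence of $F_n\subset X^n$. They transport it to finite fields using the Fulton–MacPherson compactification, specialization and Artin's comparison theorem. Their Theorem B needs a separate argument, using Totaro's theorem, Macdonald's formula, the Lehrer–Solomon decomposition and the Hardy–Ramanujan estimate.

The most direct later proof of étale finite generation that I know is Petersen's [Pe]; see also Tosteson [Ts] in topology. It avoids compactification by constructing a spectral sequence from the cohomology of the poset of strata. It does not give the stable ranges or Theorem B. Ho [Ho] treats unordered configurations by factorization homology.

For manifolds, Miller and Wilson [MW] prove A(1) integrally with $D+1$ in place of $D$. They use the noncompact case, a puncture resolution, and a theorem of Guès on FI-hyperhomology. Bahran [Bah] and Guès refine the ranges under extra hypotheses.

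Casto [Ca] proves polynomial bounds for punctured spheres, but relies on the Farb–Wolfson estimate in general. Chen [Che] studies the point counts by generating functions, and obtains the range $n\ge\deg P+i+1$ for the affine line.

### What is new

The new step is to treat the Gysin sequence of $F_{n+1}\subset F_n\times X$ as a recursion for the FI-modules $H^i$. One induction on it proves stability and the Betti number bound together (§3). A second restricts the partitions that occur (§4). The rest is Pieri's rule and the trace formula.

The proofs of Theorems A–C therefore need none of the following:

- Totaro's theorem, the cohomology of Euclidean configuration spaces, or the homology of partition lattices;
- Noetherianity, regularity, or any other structure theorem for FI-modules;
- the Fulton–MacPherson compactification, or comparison with characteristic zero.

The polynomial bound for all $X$ and the range $3i+2$ for curves are by-products.

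Several ingredients have precedents, and we prove what we use of them. The complex in §3 is a form of the cohomological sieve of Banerjee [Ban]; see also Das–Howe [DH]. Its terms are familiar from Knudsen's work [Kn]. The two invariants we track are the "stability degree" and "weight" of [CEF], and our deduction of A(2) and A(3) from them follows [CEF, §3]. Casto's bound also uses a Gysin recursion, on the number of punctures. The deduction of Theorem C is the standard one from [CEF2, FW].

### Standard facts used

We use the Künneth formula, Poincaré duality, the Gysin sequence and cycle classes of divisors [Mi, Ch. VI]. Theorem C also uses the trace formula and Deligne's bound, stated in §6.

Say that an $\mathfrak S_n$-representation has *depth $\le u$* if all its constituents $V(\lambda)_n$ have $|\lambda|\le u$. We need three classical facts [Mac, Ch. I].

**Pieri's rule.** Write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. If $S^\lambda$ is the irreducible of shape $\lambda$ and $n\ge a=|\lambda|$, then
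$$\operatorname{Ind}_{\mathfrak S_a\times\mathfrak S_{n-a}}^{\mathfrak S_n}(S^\lambda\boxtimes k)=\bigoplus_{\mu\prec\lambda,\ |\mu|\le n-\lambda_1}V(\mu)_n.\tag{1}$$
The depths occurring here lie between the depth of $S^\lambda$ and $a$. By Frobenius reciprocity, a nonzero representation of depth $\le u\le n$ has nonzero $\mathfrak S_{n-u}$-coinvariants.

**Branching.** Restriction from $\mathfrak S_n$ to $\mathfrak S_{n-1}$ does not raise depth. Induction from $\mathfrak S_{n-1}$ to $\mathfrak S_n$ raises it by at most one.

**Frobenius's formula** [Mac, I.7, Example 14]. For $n\ge|\lambda|+\lambda_1$, the character of $V(\lambda)_n$ is a fixed character polynomial $P_\lambda$ of degree $|\lambda|$, and its dimension is a polynomial in $n$ of degree $|\lambda|$. The $P_\lambda$ with $|\lambda|\le a$ are linearly independent, so by counting they form a basis of the character polynomials of degree $\le a$.

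## 2. Adding one point

In the geometric arguments we work over $\overline K$ and drop Tate twists. This loses nothing: the stabilization and colimit maps are induced by forgetting points, so they are automatically $\Gamma$-equivariant.

Put $m=2d$ and $A=H^*(X)$, so that $A^0=k$ and $\dim A=b$. The sequence below and all of §3 apply equally to the manifolds of Theorem B, with $m$ the real dimension.

The complement of $F_{S\sqcup\{*\}}$ in $F_S\times X$ is the disjoint union of the graphs $\{y_*=y_p\}$ for $p\in S$. Each graph is a copy of $F_S$. For an FI-module $V$, put $(TV)_S=k[S]\otimes V_S$, where $k[S]$ has basis $S$. The Gysin sequence and the Künneth formula give
$$\cdots\to TH^{i-m}_S\to\bigoplus_{j\ge0}A^j\otimes H^{i-j}_S\to H^i_{S\sqcup\{*\}}\to TH^{i-m+1}_S\to\cdots.\tag{2}$$

This is a sequence of FI-modules in $S$. Indeed, the pair $(F_S\times X,F_{S\sqcup\{*\}})$ is functorial in $S$, and the Thom class of the $p$-th graph is the pullback along $(y_p,y_*)$ of the Thom class of the diagonal.

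On the summand $j=0$, the middle map is the structure map $H^i_S\to H^i_{S\sqcup\{*\}}$. Every other displayed term involves only the $H^{i'}$ with $i'<i$. Induction on $|S|$ also shows that $H^*_S$ is finite-dimensional.

**Remark (not used below).** If one grants that finitely generated FI-modules over a Noetherian ring are Noetherian [CEFN, Theorem A], finite generation is now immediate. By (2) and induction on $i$, the cokernel of $H^i_S\to H^i_{S\sqcup\{*\}}$ is finitely generated, say in degrees $\le g$. Hence $H^i$ is generated in degrees $\le g+1$.

The same argument works over $\mathbb F_\ell$. Coefficient sequences extend it to $\mathbb Z/\ell^r$. It extends to $\mathbb Z_\ell$ by Nakayama's lemma and the inclusion $H^i(-,\mathbb Z_\ell)/\ell\subset H^i(-,\mathbb F_\ell)$. For these coefficients, finite generation implies A(1) for some $D$ by [CEFN, Theorem C].

## 3. Stability and Betti numbers

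Let $\Phi_{a,n}=(H^*_{a+n})_{\mathfrak S_n}$ be the coinvariants for the permutations of the last $n$ points, and set $\Phi_{a,-1}=0$. Forgetting the last point induces a *stabilization map* $\Phi_{a,n}\to\Phi_{a,n+1}$.

Call a graded map *$c$-connected* if it is bijective in degrees $<c$ and injective in degree $c$. The five lemma gives:

$(*)$ In a map of long exact sequences $\cdots\to U^i\to V^i\to W^i\to U^{i+1}\to\cdots$, if the maps on $U$ and $W$ are $c$-connected, then so is the map on $V$.

**Proposition 1.** *Let $a,n\ge0$.*

(a) *The map $\Phi_{a,n}\to\Phi_{a,n+1}$ is $n$-connected if $m=2$, and $(n+1)$-connected if $m>2$. For varieties it is therefore bijective in degree $i$ when $n\ge s$.*

(b) *There is a constant $C_a$, independent of $i$ and $n$, with $\dim\Phi^i_{a,n}\le C_a(i+1)^{a+2b}$.*

*Proof.* **From $a$ to $a+1$.** Take $S=[a+n]$ in (2) and pass to $\mathfrak S_n$-coinvariants. The set $S$ consists of $a$ fixed points and, if $n>0$, one further orbit with stabilizer $\mathfrak S_{n-1}$. We obtain long exact sequences
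$$\cdots\to(A\otimes\Phi_{a,n})^i\to\Phi^i_{a+1,n}\to\big(\Phi_{a,n}^{\oplus a}\oplus\Phi_{a+1,n-1}\big)^{i-m+1}\to\cdots,$$
compatible with stabilization.

Part (a) follows from $(*)$ by induction on $n$. The summand $\Phi_{a+1,n-1}$ has one point fewer, which lowers its connectivity by one, but it is shifted by $m-1\ge1$. To start at $n=0$, note that $0\to\Phi_{a+1,0}$ is $0$-connected.

The same sequence gives
$$\dim\Phi^i_{a+1,n}\le(a+b)\,C_a(i+1)^{a+2b}+\dim\Phi^{i-m+1}_{a+1,n-1}.$$
Iterating at most $i+1$ times proves (b), with $C_{a+1}=(a+b)C_a$.

**The case $a=0$, $m$ even.** We use a sheaf version of the squarefree sieve. For locally closed $Z\subset X^n$, let $k_Z$ be the constant sheaf on $Z$ extended by zero.

A *matching* is a set $M=\{e_1,\dots,e_r\}$ of disjoint two-element subsets of $[n]$. Let $\Delta_M\cong X^{n-2r}\times X^r$ be the locus where the two coordinates in each $e_j$ agree. Define an $\mathfrak S_n$-equivariant complex $\mathcal C_n$ on $X^n$ by
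$$\mathcal C_n^r=\bigoplus_{|M|=r}k_{\Delta_M}\cdot e_1\wedge\dots\wedge e_r .$$
The differential restricts to $\Delta_{M\cup\{e\}}$ and wedges with $e$, summed over the pairs $e$ disjoint from those of $M$.

We claim that the natural map $k_{F_n}\to\mathcal C_n$ induces an isomorphism on $H^*_c(X^n,-)^{\mathfrak S_n}$. Push forward along the finite map $X^n\to X^n/\mathfrak S_n$ and take invariants. Both operations are exact. So it suffices to check that the map is a quasi-isomorphism on the stabilizer invariants of the stalk at each point $y\in X^n$.

Partition $[n]$ into the blocks $B$ on which the coordinates of $y$ agree. The stabilizer is $\prod_B\mathfrak S_B$. The stalk of $\mathcal C_n$ is $\bigotimes_BC(B)$, where the complex $C(B)$ has a basis indexed by the matchings of $B$. For $r\ge2$, a permutation exchanging $e_1$ and $e_2$ negates $e_1\wedge\dots\wedge e_r$, so this vector averages to zero. Thus $C(B)^{\mathfrak S_B}$ is $k$ if $|B|=1$, and otherwise is the acyclic complex $k\to k\cdot\sum e$. This proves the claim.

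For a complex $\mathcal L$ on $X^n$, put $h^i(\mathcal L)=H_c^{mn-i}(X^n,\mathcal L)^*$. The claim and Poincaré duality give $\Phi_{0,n}=h(\mathcal C_n)_{\mathfrak S_n}$.

Filter $\mathcal C_n$ by the degree $r$. We have $h^i(k_{\Delta_M}[-r])=H^{i-r(m-1)}(\Delta_M)$. The matchings of size $r$ form one orbit. The stabilizer of $M$ acts on $\Delta_M$ through $\mathfrak S_{n-2r}\times\mathfrak S_r$, and on $e_1\wedge\dots\wedge e_r$ by the sign of $\mathfrak S_r$. Hence the $r$-th graded piece contributes
$$\operatorname{Sym}^{n-2r}A\otimes\operatorname{Sym}^rA'.\tag{3}$$
Here $\operatorname{Sym}$ is the graded-symmetric power, and $A'$ is $A$ with degrees raised by $m-1$. This odd shift absorbs the sign.

Discarding the matchings that involve $n+1$ defines a map $\mathcal C_{n+1}\to\mathcal C_n\boxtimes k_X$, which extends $k_{F_{n+1}}\to k_{F_n\times X}$. Stabilization is therefore induced by
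$$h(\mathcal C_n)\xrightarrow{\ \otimes1\ }h(\mathcal C_n)\otimes A=h(\mathcal C_n\boxtimes k_X)\longrightarrow h(\mathcal C_{n+1}).$$
This construction respects the filtrations, and on (3) it is multiplication by $1\in A^0$. That map is injective, with cokernel
$$\operatorname{Sym}^{n+1-2r}(A^{>0})\otimes\operatorname{Sym}^rA'.$$

If $m>2$, the cokernel lies in degrees $\ge n+1$. If $m=2$, then $A'$ has exactly one basis vector of degree $1$. Being odd, it occurs at most once in a monomial, so the cokernel lies in degrees $\ge(n+1-2r)+(2r-1)=n$. Applying $(*)$ along the filtration proves (a).

Deleting the factors $1\in A^0$ embeds the sum over $r$ of the spaces (3) in $\operatorname{Sym}(A^{>0}\oplus A')$. This algebra has fewer than $2b$ generators, all of positive degree. So (b) holds with $C_0=1$.

**The case $a=0$, $m$ odd** (manifolds only). Poincaré duality now twists the $\mathfrak S_n$-action by the sign character. Every point outside $F_n$ is fixed by a transposition. By the same stalk criterion, $k_{F_n}\to k_{X^n}$ induces an isomorphism on the sign-isotypic part of $H_c^*$. Hence $\Phi_{0,n}=H^*(X^n)_{\mathfrak S_n}=\operatorname{Sym}^nA$, and the argument above applies with only the term $r=0$. ∎

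## 4. Depth

In §§4–5, $X$ is a variety. Say that an FI-module $V$ has *size $\le u$* if $\dim V_n=O(n^u)$ and every $V_n$ has depth $\le u$. For $u<0$ this means $V=0$. The condition passes to subquotients and extensions. The functor $T$ raises size by at most one, since $TV_n=\operatorname{Ind}_{\mathfrak S_{n-1}}^{\mathfrak S_n}\operatorname{Res}V_n$.

Call $V$ *induced in degrees $\le r$* if
$$V_S=\bigoplus_{J\subset S,\ |J|\le r}U_J,$$
with the evident structure maps, where the $U_J$ are finite-dimensional and functorial for bijections. Such a module has size $\le r$, by (1).

The FI-module $E^i_S=H^i(X^S)$ is induced in degrees $\le i$: by Künneth, take $U_J$ to be the degree $i$ part of $(A^{>0})^{\otimes J}$. Put
$$N^i=\operatorname{coker}(E^i\to H^i).$$

**Proposition 2.** *Let $v=i-1$ if $d\ge2$, and $v=2i$ if $d=1$. Then $N^i$ has size $\le v$, and $H^i$ has size $\le w$.*

*Proof.* We induct on $i$. The first assertion implies the second.

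Divide the two middle terms of (2) by the images of $H^i(X^{n+1})$. This gives an exact sequence
$$TH^{i-m}_n\to N^i_n\oplus\bigoplus_{j\ge1}A^j\otimes N^{i-j}_n\to N^i_{n+1}\to TH^{i-m+1}_n.$$
By induction, all terms other than $N^i_n$ and $N^i_{n+1}$ have size $\le v-1$. For the two outer terms, the bound is $(i-3)+1$ if $d\ge2$, and $2(i-1)+1$ if $d=1$.

If $v\le0$, those terms vanish, and $N^i_n\cong N^i_0=0$. Otherwise we obtain two facts:

- $\dim N^i_{n+1}\le\dim N^i_n+O(n^{v-1})$, and so $\dim N^i_n=O(n^v)$;
- the kernel of $N^i_n\to N^i_{n+1}$ has depth $<v$.

Suppose that some $N^i_r$ contains an irreducible of depth $>v$. For $n\ge r$, let $U_n\subset N^i_n$ be the span of its images under all injections $[r]\to[n]$. By (1), every constituent $V(\mu)_n$ of $U_n$ has $v<|\mu|\le r$. By the second fact, $U_n\to U_{n+1}$ is injective, so $U_n\neq0$ for all $n\ge r$. But for each of these finitely many $\mu$, the dimension of $V(\mu)_n$ is a polynomial in $n$ of degree $>v$. This contradicts the first fact. ∎

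## 5. Proof of Theorem A

Each $F_n$ is geometrically connected, so $H^0$ is the constant FI-module $k$. All assertions involving $D$ are thus clear for $i=0$. For $i\ge1$ we have $s+w\le D$.

### Parts (2) and (3)

Write $W_\lambda=W^i_\lambda$ and $a=|\lambda|$. By (1) and Frobenius reciprocity, there is an isomorphism of $\Gamma$-representations
$$\Phi^i_{a,n-a}\otimes_{\mathfrak S_a}S^\lambda\;\cong\;W_\lambda(n)\oplus\bigoplus_{\substack{\mu\prec\lambda,\ \mu\ne\lambda\\ |\mu|\le n-\lambda_1}}W_\mu(n).\tag{4}$$
Let $n\ge a+s$. The left side is independent of $n$ by Proposition 1. So is each $W_\mu(n)$ with $|\mu|<a$, by induction on $a$.

If $\lambda_1\le s$, the index set in (4) is independent of $n$. Krull–Schmidt cancellation then shows that $W_\lambda(n)$ is too.

If $\lambda_1>s$, then $W_\lambda(a+s)=0$ by definition, and the index set can only grow with $n$. Comparing dimensions gives $W_\lambda(n)=0$ for all $n\ge a+s$.

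This proves (2), whose last assertion is the case $\lambda=\varnothing$. Together with Proposition 2, it shows that for $n\ge s+w$ only partitions with $|\lambda|\le w$ and $\lambda_1\le s$ occur in $H^i_n$, and that their multiplicities are constant. The character is therefore $\sum_\lambda(\dim W_\lambda)P_\lambda$. This proves (3).

### Part (1) and finite generation

For an FI-module $V$, put $L_nV=\operatorname{colim}_{S\subsetneq[n]}V_S$. It suffices to show that $L_nH^i\to H^i_n$ is bijective for $n>D$. Indeed, a compatible family of maps out of the $H^i_S$ with $|S|\le D$ then extends uniquely to all $S\subset[n]$, by induction on $|S|$. Finite generation follows from the colimit formula, because each $H^i_S$ is finite-dimensional.

**Lemma 3.** *Let $V=H^i$. If $V_n$ and $L_nV$ have depth $\le u$, and $n>s+u$, then $L_nV\to V_n$ is bijective.*

*Proof.* Let $G$ be the group of permutations of $\{u+1,\dots,n\}$, and let $G'\subset G$ be the stabilizer of $n$. The kernel and cokernel have depth $\le u$, so it suffices to prove bijectivity on $G$-coinvariants. The composite
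$$(V_{n-1})_{G'}\longrightarrow(L_nV)_G\longrightarrow(V_n)_G$$
is the stabilization map $\Phi^i_{u,n-u-1}\to\Phi^i_{u,n-u}$, which is bijective by Proposition 1. It remains to show that the first arrow is onto.

The space $(L_nV)_G$ is spanned by the images of the $V_{[n]\setminus j}$. If $j>u$, an element of $G$ carries $[n]\setminus j$ to $[n-1]$. If $j\le u$, then $V_{[n-1]\setminus j}\to(V_{[n]\setminus j})_G$ is onto, by Proposition 1 with $a=u-1$. Moreover, $V_{[n-1]\setminus j}\to L_nV$ factors through $V_{n-1}$. In both cases the image lies in that of $V_{n-1}$. ∎

If $V$ is induced in degrees $\le r$, then $L_nV=V_n$ for $n>r$. This is because, for each $J$, the proper subsets containing $J$ form a connected poset. In general $L_nV$ is a quotient of $\operatorname{Ind}_{\mathfrak S_{n-1}}^{\mathfrak S_n}V_{n-1}$. Colimits are right exact, so for $n>i$ there is an exact sequence
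$$E^i_n\to L_nH^i\to L_nN^i\to0.\tag{5}$$
By Proposition 2, both $L_nH^i$ and $H^i_n$ have depth $\le v+1$. So Lemma 3 applies whenever
$$n>s+v+1=\begin{cases}2i&\text{if } d\ge2,\\ 3i+2&\text{if } d=1.\end{cases}$$
Since $3i+2\le4i$ for $i\ge2$, it only remains to decide between $4$ and $5$ when $d=i=1$.

**The case $d=i=1$.** The localization sequence for the diagonal divisors identifies $N^1_n$ with the kernel of
$$\bigoplus_{e\subset[n],\ |e|=2}k\longrightarrow H^2(X^n),\qquad e\mapsto[\Delta_e].$$
Let $\theta\in A^1\otimes A^1$ be the middle Künneth component of the diagonal class $[\Delta]$.

If $\theta\ne0$, the classes $[\Delta_e]$ have nonzero components in distinct Künneth summands and are linearly independent. Then $N^1=0$. By Poincaré duality, this covers projective curves of positive genus.

If $X$ is affine and $\theta=0$, then $[\Delta]=0$ because $A^2=0$. Then $N^1$ is induced in degree $2$.

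In both cases (5) shows that $L_nH^1$ has depth $\le2$ for $n>2$. Lemma 3 then applies for $n>4$, as required.

The only remaining curve is $\mathbb P^1$. Here $H^1=N^1$, and $[\Delta_{\{p,p'\}}]=\eta_p+\eta_{p'}$, where $\eta_1,\dots,\eta_n$ is the standard basis of $H^2(X^n)$. So $H^1_n=0$ for $n\le3$, while $\dim H^1_4=2$ and $\dim H^1_5=5$. The colimit over subsets of $[5]$ of size at most $4$ has dimension $10$, so it is not $H^1_5$. This completes the proof of Theorem A. ∎

## 6. Proofs of Theorems B and C

By linearity, we may take $P=P_\lambda$ with $|\lambda|=a$.

**Theorem B.** Formula (4) uses only Pieri's rule, so it also holds for manifolds. For $n\ge2a$, it combines with Proposition 1(b) to give
$$0\le\langle P_\lambda,H^i_n\rangle=\dim W^i_\lambda(n)\le\dim\Phi^i_{a,n-a}\le C_a(i+1)^{a+2b}.$$
For $n<2a$, only finitely many of the inner products are nonzero, and we enlarge the constant to cover them. ∎

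**Theorem C.** Let $n\ge2a$. The representation $V(\lambda)_n$ defines a self-dual lisse sheaf on the smooth variety $F_n/\mathfrak S_n$. By transfer, its cohomology groups are the $W^i_\lambda(n)$. The Grothendieck–Lefschetz trace formula and Poincaré duality give
$$q^{-nd}\sum_yP_\lambda(y)=\sum_{i\ge0}(-1)^i\operatorname{Tr}\big(\mathrm{Frob}_q\mid W^i_\lambda(n)^*\big).$$

By Deligne [De, §3.3], the eigenvalues of geometric Frobenius on $H^i$ of a smooth variety have absolute value at least $q^{i/2}$. So the $i$-th term has absolute value at most $C_a(i+1)^{a+2b}q^{-i/2}$, uniformly in $n$. The same bound holds for its stable value, and the stable series converges absolutely.

By Theorem A(2), the terms with $i<n-a$ already equal their stable values. The error is therefore at most
$$2C_a\sum_{i\ge n-a}(i+1)^{a+2b}q^{-i/2}=O\big(n^{a+2b}q^{-n/2}\big).\qquad∎$$
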